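\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{A single Fisher-information peak between regular and flat-top solitons in one, two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fisher information $F$ of fundamental solitons in media with a focusing power $q$ and a defocusing power $p>q$. Numerical work in one dimension has shown that $F$ drops when the soliton develops a flat top. We prove that $F$ has exactly one stationary point on the whole frequency range. This point is a nondegenerate maximum, beyond which $F$ decreases strictly to zero. The result holds for all $1<q<p$ in dimensions $d=1,2$, and for $q\le5$ and all $p>q$ in $d=3$. It covers cubic-quintic pulses, beams and light bullets, as well as one- and three-dimensional quantum droplets. The proof for $d=2,3$ uses a concavity property of the profiles and a lower bound on the third derivative of the action. We also show that the Vakhitov-Kolokolov criterion is equivalent to the slope of $F$ being less than $2d$. The entire falling branch therefore satisfies this criterion.
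\end{abstract}
\maketitle

\section{Introduction}

A sharp probability density reveals more about its own position than a flat one does. Fisher information (FI) makes this statement quantitative \cite{Fisher,Stam}. For a position density $\rho$ and a momentum density $\gamma$ on $\mathbb R^d$, both normalized to one, it is given by
\begin{equation}
F\equiv F_\rho=\int\frac{|\nabla\rho|^2}{\rho},\qquad F_\gamma=\int\frac{|\nabla\gamma|^2}{\gamma}.
\end{equation}
Real wave functions obey the uncertainty relation $F_\rho F_\gamma\ge4d^2$ \cite{SPD}.

Layek, Siddik and Sekh \cite{LSS} applied FI to one-dimensional cubic-quintic pulses. They found numerically that $F_\rho$ drops as a regular soliton turns into a flat-top one, and reported that FI does not register a loss of linear stability. A maximum of $F_\rho$ was then observed for one-dimensional quantum droplets and taken as the location of the transition \cite{SS}. Such a definition requires the maximum to be unique. We know of no proof of this, and in higher dimensions there is no explicit profile to work with.

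Rigorous studies of these solitons have concentrated on their power. Its behavior at the ends of the frequency range was determined by Lewin and Rota Nodari \cite{LRN}, following work on the three-dimensional cubic-quintic equation \cite{KOPV}. Recent preprints prove that the power is increasing when the focusing exponent is at most $1+4/d$ \cite{Luo,Ricaud,Hajaiej}, and that it has a single minimum for exponents slightly above this value \cite{Luo,Hajaiej}. As Sec.~IV shows, these results determine where the slope of $F$ crosses $2d$. They do not determine how often it crosses zero.

Our aim is to prove that $F$ has a single peak in dimensions one, two and three, for general competing powers. The zero-counting arguments below follow the Sturm comparison method used in \cite{LRN,Ricaud}. Writing the action in terms of level sets is familiar from tunneling theory \cite{Espinosa}. What we add is the concavity lemma of Sec.~II and the third-order estimate of Sec.~III.

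Section II introduces the model and describes how the profile changes with frequency. Section III proves the single-peak theorem. Section IV relates FI to the Vakhitov-Kolokolov (VK) criterion, and Sec.~V concludes.

\section{Solitons in media with competing nonlinearities}

\subsection{Model and known properties}

We consider the envelope equation
\begin{equation}
i\psi_z+\Delta\psi+|\psi|^{q-1}\psi-|\psi|^{p-1}\psi=0,\qquad x\in\mathbb R^d,\quad 1<q<p.
\end{equation}
Cubic-quintic media have $(q,p)=(3,5)$. Quantum droplets have $(q,p)=(2,3)$ in $d=1$ and $(3,4)$ in $d=3$. A fundamental soliton is $\psi=e^{i\omega z}u(r)$, where $r=|x|$, and $u>0$ is a decaying solution of
\begin{equation}
-\Delta u=g(u),\qquad g(s)=-\omega s+s^q-s^p. \label{ode}
\end{equation}
It exists for $0<\omega<\omega_*=\max_{s>0}\big[\frac{2s^{q-1}}{q+1}-\frac{2s^{p-1}}{p+1}\big]$, and it becomes flat-topped as $\omega\to\omega_*$.

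Primes on radial functions denote $r$-derivatives, and a subscript $\omega$ denotes a frequency derivative. We put
\begin{equation}
\theta=\frac{q-1}{p-q},\qquad K=\int|\nabla u|^2,\qquad N_s=\int u^{s+1},\qquad M=N_1,\qquad S=\frac K2-\int G(u),
\end{equation}
where $G(s)=\int_0^s g$. Here $M$ is the power and $S$ is the action. Stationarity of the action under dilations gives $S=K/d$, and stationarity along the branch gives $S_\omega=M/2$. With $\rho=u^2/M$ we obtain
\begin{equation}
F=\frac{4K}{M}=2d\,\frac{S}{S_\omega}. \label{FS}
\end{equation}

For $d\ge2$ we use the following results of Ref.~\cite{LRN} (Theorems 2--4 and Lemmas 7.1 and 7.3). Let $\cL=-\Delta-g'(u)$.
\begin{itemize}
\item[(i)] The soliton is unique, $u'<0$ for $r>0$, and $u<\beta$. Here $\beta$ is the larger of the two positive zeros of $g$, and $g'(\beta)<0$. The function $g(u(r))$ is positive at $r=0$ and changes sign once.
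\item[(ii)] $\cL$ is invertible on radial functions. The regular radial solution of $\cL\phi=0$ with $\phi(0)=1$ has exactly one zero $r_1$, and $\phi\to-\infty$ as $r\to\infty$.
\item[(iii)] As $\omega\to\omega_*$, $M\sim\Lambda(\omega_*-\omega)^{-d}$ and $M_\omega\sim d\Lambda(\omega_*-\omega)^{-d-1}$, with a constant $\Lambda>0$.
\item[(iv)] For $d=3$ and $7/3<q\le5$, $M\to\infty$ and $M_\omega<0$ as $\omega\to0$.
\end{itemize}
The nonlinear terms are exponentially small at infinity. Hence $u\asymp r^{-(d-1)/2}e^{-\sqrt\omega r}$, $u'/u=-\sqrt\omega+O(1/r)$, and $\phi=O(r^{-(d-1)/2}e^{\sqrt\omega r})$.

The branch is smooth in the following sense. The function $U(x)=u(x/\sqrt\omega)$ solves $U=\omega^{-1}(1-\Delta)^{-1}(U^q-U^p)$. Regard this as an equation in the Banach space of continuous radial functions bounded by a multiple of one fixed solution $U_0$. The right side is smooth near $U_0$. Its derivative in $U$ is compact, because $U_0^{q-1}$ decays exponentially, and by (ii) it does not have the eigenvalue $1$. The implicit function theorem and uniqueness then show that every $\omega$-derivative of $U$ is $O(U)$. In particular $S$ is smooth, and $\omega u_\omega-\frac12ru'=O(u)$.

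\subsection{Change of the profile with frequency}

Let $d=2$ or $3$. Dropping the area of the unit sphere, which does not affect $F$, we write $\int f=\int_0^\infty f\,r^{d-1}\dd r$, and likewise for subintervals. Define
\begin{equation}
k=(q-1)u^q-(p-1)u^p,\qquad W=\omega u_\omega-\tfrac12ru'-\frac{u}{q-1},\qquad \xi=-\frac{ru'}{u},\qquad \zeta=\frac Wu .
\end{equation}
The function $\zeta$ is bounded, and differentiation of Eq.~\eqref{ode} gives
\begin{equation}
\cL u=-k,\qquad \cL(ru')=2g,\qquad \cL W=-u^p/\theta. \label{L3}
\end{equation}
The right sides are linearly independent \emph{trinomials}, that is, combinations of $u$, $u^q$ and $u^p$. By Descartes' rule a nonzero trinomial has at most two positive zeros, counted with multiplicity. If it has two, its coefficients are nonzero and alternate in sign.

\begin{lemma}
$\xi$ increases from $0$ to $\infty$, with $\xi'>0$ for $r>0$. As a function of $\xi$, $\zeta$ has a strictly negative second derivative.
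\end{lemma}

\begin{proof}
Let $\chi$ be a nonzero radial solution of $\cL\chi=0$ on $r>0$ that decays at infinity. By (ii) it is singular at the origin, and we take it positive there. The ratio $\chi/\phi$ is monotone on each side of $r_1$, and it tends to $+\infty$ at $0$ and to $0$ at infinity. So $\chi$ has exactly one zero $r_\chi$, and $r_\chi<r_1$.

For $f=\phi$ or $\chi$ we have Green's identity
\begin{equation}
\big[r^{d-1}(f'w-fw')\big]'=r^{d-1}f\,\cL w. \label{green}
\end{equation}
Consequently, if $w\in\mathcal V=\mathrm{span}\{u,ru',W\}$ has a double zero at $r_0>0$, then $h=\cL w$ satisfies
\begin{equation}
\int_0^{r_0}\phi h=0=\int_{r_0}^\infty\chi h. \label{orth}
\end{equation}

\emph{Step 1: two signs.} Take $f=\chi$ and $w=ru'$ in Eq.~\eqref{green}. This gives $\int_0^\infty\chi g=0$ and $\int_{r_\chi}^\infty\chi g<0$. Hence $g$ is positive somewhere beyond $r_\chi$, and therefore
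\begin{equation}
g>0\ \text{on }[0,r_\chi],\qquad \int_{r_0}^\infty\chi g<0\quad(0<r_0\le r_\chi). \label{signA}
\end{equation}
With $f=\phi$ and $w=u$ we get $\int_0^r\phi k=-r^{d-1}u^2(\phi/u)'$, which is positive at $r_1$. Hence $k$ is positive somewhere in $(0,r_1)$, and so on all of $[r_1,\infty)$. The integral thus decreases for $r>r_1$. If it reached zero, the negative function $\phi/u$ would be nondecreasing from there on and hence bounded, contrary to (ii). Therefore, as in Lemma 2.4 of Ref.~\cite{Ricaud},
\begin{equation}
k>0\ \text{on }[r_1,\infty),\qquad \int_0^{r_0}\phi k>0\quad(r_0\ge r_1). \label{signB}
\end{equation}

\emph{Step 2: $\xi'>0$.} This fact is known (see, e.g., Lemma 3.3 of Ref.~\cite{Hajaiej}), and we include a short proof. For every $\lambda>0$ the trinomial $2g-\lambda k$ is negative for small $u$, and equals $-\lambda\beta g'(\beta)>0$ at $u=\beta$. It therefore has exactly one zero in $(0,\beta)$.

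Near the origin $\xi'>0$. Suppose that $r_0$ is the first zero of $\xi'$, and let $\lambda=\xi(r_0)$. Then $w=ru'+\lambda u$ is positive on $[0,r_0)$ and has a double zero at $r_0$. So $h=2g-\lambda k$ satisfies $h(r_0)=-w''(r_0)\le0$, and $h<0$ for $r>r_0$. Equation \eqref{orth} forces $r_0<r_\chi$. Choose $c>0$ so that $Q=g+ch$ vanishes at $r_\chi$. Since $Q$ is a positive multiple of a trinomial of the form just discussed, it has the sign of $\chi$. Then $\int_{r_0}^\infty\chi g=\int_{r_0}^\infty\chi Q>0$, contradicting Eq.~\eqref{signA}.

\emph{Step 3: no nonzero $w\in\mathcal V$ has a triple zero at any $r_0>0$.} Otherwise $h=\cL w$ is a nonzero trinomial that vanishes at $r_0$ and satisfies Eq.~\eqref{orth}.

If $r_0\ge r_\chi$, the second zero $r_2$ of $h$ lies beyond $r_0$. Choose the sign of $w$ so that $h>0$ on $[0,r_0)$. Then the coefficient of $u$ in $h$ is positive, and Eq.~\eqref{orth} gives $r_0>r_1$. Choose $c>0$ so that $Q=k-ch$ vanishes at $r_1$. Since $Q(r_2)>0$ and $Q<0$ for large $r$, the other zero of $Q$ lies beyond $r_2$. Thus $\phi Q\le0$ on $(0,r_0)$, and $\int_0^{r_0}\phi k=\int_0^{r_0}\phi Q<0$. This contradicts Eq.~\eqref{signB}.

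If $r_0<r_\chi$, then $\phi>0$ on $(0,r_0)$, so the second zero $r_2$ of $h$ lies in $(0,r_0)$. Choose the sign so that $h>0$ for $r>r_0$. Then $h>0$ also at $u=\beta$. Choose $c>0$ so that $Q=g-ch$ vanishes at $r_\chi$. Since $Q$ is positive at $r_2$ and negative at $u=\beta$, its other zero lies at a value $u>u(r_2)$. Thus $\chi Q\ge0$ on $(r_0,\infty)$, which again contradicts Eq.~\eqref{signA}.

\emph{Step 4: the sign of the curvature.} If $\dd^2\zeta/\dd\xi^2$ vanished at a point, then $W-(c_1+c_2\xi)u\in\mathcal V$ would have a triple zero for suitable constants $c_1,c_2$. So $\zeta$ is strictly convex or strictly concave in $\xi$. A bounded convex function on $[0,\infty)$ is nonincreasing, so it suffices to show that $\zeta'>0$ for large $r$.

By Eq.~\eqref{L3},
\begin{equation}
(r^{d-1}u^2\zeta')'=r^{d-1}u\,(u^p/\theta-k\zeta). \label{zeta}
\end{equation}
The right side is integrable and $\zeta$ is bounded, so $r^{d-1}u^2\zeta'\to0$. It follows that $\zeta'=O(u^{q-1})$, and $\zeta$ has a limit $\zeta_\infty$. Equation \eqref{green} with $f=\phi$ and $w=W$ then yields $\theta\zeta_\infty\int\phi k=\int\phi u^p$. Choose $c>0$ so that $u^p-ck$ vanishes at $r_1$. This function has the sign of $\phi$, so $\int\phi u^p>c\int\phi k\ge0$ and $\zeta_\infty>0$. The right side of Eq.~\eqref{zeta} is therefore negative for large $r$. Hence $r^{d-1}u^2\zeta'$ decreases to zero, and $\zeta'>0$ there.
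\end{proof}

\section{Fisher information from regular to flat-top solitons}

\begin{theorem}
Let $1<q<p$ and $d\in\{1,2,3\}$, with $q\le5$ if $d=3$. There is a frequency $\omega_c\in(0,\omega_*)$ such that
\[
F_\omega>0\ \text{on }(0,\omega_c),\qquad F_\omega<0\ \text{on }(\omega_c,\omega_*),\qquad F_{\omega\omega}(\omega_c)<0 .
\]
Moreover, $F\to0$ as $\omega\to0$ and as $\omega\to\omega_*$.
\end{theorem}

It is enough to prove the two limits and to show that $F_{\omega\omega}<0$ wherever $F_\omega=0$. Indeed, the limits give a maximum, and two maxima would enclose a minimum.

\subsection{One dimension}

Put $\kappa=\frac{q+1}{p+1}u(0)^{p-q}$ and $s=u/u(0)$. The first integral of Eq.~\eqref{ode} gives
\begin{equation}
\omega=\frac{2u(0)^{q-1}}{q+1}(1-\kappa),\qquad u'^2=\frac{2u(0)^{q+1}}{q+1}s^2P,\qquad P=1-s^{q-1}-\kappa(1-s^{p-1}).
\end{equation}
Thus $\omega\propto\kappa^\theta(1-\kappa)$. This maps $0<\kappa<\frac{q-1}{p-1}$ onto $(0,\omega_*)$ with positive derivative. Furthermore,
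\begin{equation}
F=\text{const}\times\kappa^\theta\,\frac{\int_0^1sP^{1/2}\,\dd s}{\int_0^1sP^{-1/2}\,\dd s}.
\end{equation}
Since $P$ is affine in $\kappa$, the numerator is concave in $\kappa$ and the denominator is log-convex. Hence $\dd^2\ln F/\dd\kappa^2\le-\theta/\kappa^2<0$. As $\kappa\to0$ we have $F\to0$. At the other end $P$ acquires a double zero at $s=1$, so the denominator diverges and again $F\to0$. This proves the theorem for $d=1$.

The model of Ref.~\cite{LSS} is $u''+4u^3+3\sigma u^5=\omega u$ with $\sigma=\pm1$. Its soliton \cite{Pushkarov} is
\begin{equation}
u^2=\frac{\omega}{1+\sqrt{1+\sigma\omega}\,\cosh(2\sqrt\omega\,x)}. \label{exact}
\end{equation}
Integration gives $M=\operatorname{artanh}\sqrt\omega$ for $\sigma=-1$ and $M=\arctan\sqrt\omega$ for $\sigma=+1$. Using $K=S=\frac12\int_0^\omega M\,\dd\omega$, we find
\begin{equation}
F=2\omega+2\sigma\left(1-\frac{\sqrt\omega}{M}\right).
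\end{equation}
For $\sigma=-1$ the drop is therefore $F\sim4/|\ln(1-\omega)|$ as $\omega\to1$.

\subsection{Two and three dimensions: a deformation at fixed height}

From here on $d=2$ or $3$. We set
\begin{equation}
e=\frac d2-1\ge0,\qquad a=\frac2{q-1}-e\ge0,\qquad y=\frac{\omega S_\omega}{S}=\frac{2d\,\omega}{F},\qquad b=y-a .
\end{equation}
The condition $q\le5$ for $d=3$ is exactly $a\ge0$.

The soliton for the nonlinearity $-\lambda s+s^q-\mu s^p$ is $\mu^{-1/(p-q)}u(\mu^{-\theta/2}r)$, with $u$ taken at the frequency $\Omega=\lambda\mu^\theta$. Its action is $\mu^{-\theta a}S(\Omega)$. We differentiate this action in $\lambda$ and $\mu$, and use $S=K/d$ for the remaining term. For the rescaled soliton this gives
\begin{equation}
\frac{\lambda N_1}{2}=yS,\qquad \frac{\mu N_p}{p+1}=\theta bS,\qquad \frac{N_q}{q+1}=(e+y+\theta b)S, \label{norms}
\end{equation}
where $y$ and $b$ are evaluated at $\Omega$. In particular $b>0$.

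The limits in the theorem now follow. If $a>0$, then $F<2d\omega/a\to0$ as $\omega\to0$. If $a=0$, we use (iv) and the fact that $S$ is increasing in Eq.~\eqref{FS}. At the other end, (iii) gives $S\sim\Lambda(\omega_*-\omega)^{1-d}/(2d-2)$, so that
\begin{equation}
F\sim\frac{2d}{d-1}\,(\omega_*-\omega). \label{linear}
\end{equation}

Now fix a frequency at which $F_\omega=0$. There $\omega y_\omega=y$, and we must prove that $(\omega\partial_\omega)^2y>y$. Consider the path
\begin{equation}
\lambda=\omega(1+lt),\qquad \mu=1+nt,\qquad\text{with}\quad l=-(q-1)\zeta(0),\quad m=1-l,\quad n=m/\theta .
\end{equation}
Let $u_t$ be the soliton and $S(t)$ its action. Dots denote $t$-derivatives at $t=0$. The nonlinearity along the path is $g+th$, where $h(s)=-l\omega s-ns^p$.

The first three derivatives of $\ln\Omega$ are $1$, $-l^2-mn$ and $2l^3+2mn^2$. Let $A$, $B$, $C$ be the first three derivatives of $\ln S(t)$. The chain rule gives
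\begin{gather}
A=y-am,\qquad B=m\,[\,y(2-m)-bn\,],\qquad C=(\omega\partial_\omega)^2y-y+R,\\
R=ym^2(3-2m)-mn\,(3y-2bn).
\end{gather}
The theorem is thus reduced to the inequality
\begin{equation}
C>R. \label{goal}
\end{equation}

The variation of the profile is $w=\dot u=W+l\big(\frac{u}{q-1}+\frac12ru'\big)$, and $\cL w=h$. We chose $l$ so that $w(0)=0$. The relative displacement of the level sets is therefore regular at the origin. It is
\begin{equation}
X=-\frac{w}{ru'}=\frac{\zeta-\zeta(0)}{\xi}-\frac l2,\qquad\text{and we put}\quad D=-rX'.
\end{equation}
By the lemma, $D>0$ for $r>0$, and $X$ decreases to $-l/2$. Both $X$ and $D$ are bounded smooth functions on $\mathbb R^d$. By Eqs.~\eqref{ode} and \eqref{zeta} their derivatives grow at most polynomially.

We do not know $m$, but the lemma restricts it. Let $x_s=\dot N_s/N_s$. Equation \eqref{norms} gives
\begin{equation}
x_1=A+m,\qquad x_p=A+\Gamma,\qquad x_q=A+\frac{(1+\theta)y}{e+y+\theta b},\qquad\text{where}\quad\Gamma=\frac yb-n. \label{xs}
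\end{equation}
Let $\langle\cdot\rangle_s$ be the average with weight $u^s|u'|r^d\,\dd r$. An integration by parts gives $x_s=d\,\langle X\rangle_s$. Since $X$ and $u^{p-1}$ are both strictly decreasing, $x_1<x_p$.

Next consider the trinomial
\[
\Theta=\frac{2u}{N_1}-(1+\theta)\frac{(q+1)u^q}{N_q}+\theta\,\frac{(p+1)u^p}{N_p}.
\]
It is orthogonal to $u$ and to $ru'=-\xi u$. It therefore changes sign exactly twice, in the order $+,-,+$. Subtract from the strictly concave function $w/u$ of $\xi$ its affine interpolant at these two points. The difference has signs $-,+,-$. Hence $\int\Theta w<0$, that is, $x_1+\theta x_p<(1+\theta)x_q$.

With $\hat b=(1+1/\theta)b$, these two inequalities read
\begin{equation}
\Gamma>m\quad(\text{equivalently }m\hat b<y),\qquad \hat b>a+e. \label{constraints}
\end{equation}
They imply
\begin{equation}
A>0,\qquad 2mA-B=m^2(\hat b-a)\ge e\,m^2. \label{AB}
\end{equation}
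Here $A>0$ is immediate for $m\le0$, while for $m>0$ we have $A>y-m\hat b>0$.

\subsection{Third derivative of the action}

Define the signed measure $\dd\nu=-h(u)|u'|r^d\,\dd r$ and its moments $\nu_j=\int X^j\dd\nu$. We have $\dot S=-\int H(u)$ with $H(s)=\int_0^sh$, and $\ddot S=-\int hw$. Together with Eq.~\eqref{norms}, this gives
\begin{equation}
\dot S=\frac{\nu_0}{d},\qquad \ddot S=\nu_1,\qquad \int f\,\dd\nu=K\,\big[\,yl\,\langle f\rangle_1+bm\,\langle f\rangle_p\big]. \label{nu}
\end{equation}
The equation $\cL w=h$ and Eq.~\eqref{ode} can be written as
\begin{equation}
(r^du'^2D)'=r^d|u'|\,(h+2gX),\qquad (r^du'^2)'+(d-2)r^{d-1}u'^2=2g|u'|r^d. \label{flux}
\end{equation}
Multiply the first by $f(X)$ and the second by $Xf(X)$, where $f\in C^1$, and integrate. The result is
\begin{equation}
\int f(X)\,\dd\nu=\int u'^2\big[(d-2)Xf+(f+Xf_X)D-f_XD^2\big]. \label{test}
\end{equation}

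To find $\dddot S$ we use the variational fact that the first-order profile determines the action to third order. For small $t$ let $\epsilon=td$, and define a trial profile by
\[
\tilde u_t\big(r(1+\epsilon X)^{1/d}\big)=u(r).
\]
The bounds on $X$ and the exponential decay of $u$ make $t\mapsto\tilde u_t$ twice continuously differentiable in $H^1\cap L^\infty$. Its derivative at $t=0$ is $w$, so $\tilde u_t-u_t=O(t^2)$. The action functional is stationary at $u_t$ and has a locally bounded second derivative. The actions of $\tilde u_t$ and $u_t$ therefore differ by $O(t^4)$. After a change of variable,
\begin{equation}
S(t)=\frac12\int u'^2\,\frac{(1+\epsilon X)^{2-2/d}}{1+\epsilon X-tD}-\int(G+tH)(u)\,(1+\epsilon X-tD)+O(t^4).
\end{equation}
The second integral is quadratic in $t$. Expanding the first one, we obtain
\begin{equation}
\dddot S=3\int u'^2\,T,\qquad T=D^3-(d+2)XD^2+(d+2)X^2D+\frac{d^2-4}{3}X^3. \label{third}
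\end{equation}

\emph{Dimension two.} Here $T=D(2X-D)^2$. Equation \eqref{test} gives $\nu_0=\int u'^2D$ and $\nu_1=\int u'^2D(2X-D)$. By the Cauchy-Schwarz inequality, $\dot S\,\dddot S\ge\frac32\ddot S^2$. We substitute
\begin{equation}
\dot S=AS,\qquad \ddot S=(A^2+B)S,\qquad \dddot S=(A^3+3AB+C)S \label{cum}
\end{equation}
and find $AC\ge\frac32B^2+\frac12A^4$. In particular
\begin{equation}
C>B^2/A. \label{key}
\end{equation}

\emph{Dimension three.} For $f=X^2$ the bracket in Eq.~\eqref{test} is $J=X^3+3X^2D-2XD^2$. We have
\begin{equation}
T-\tfrac54J=\tfrac1{12}\big(12D^3-30XD^2+15X^2D+5X^3\big),\qquad T-\tfrac53J=D^3-\tfrac53XD^2 .
\end{equation}
For $D>0$ the second expression is positive when $X<0$. The first is positive when $X\ge0$, because the minimum of $12s^3-30s^2+15s+5$ on $s\ge0$ is $(65-20\sqrt{10})/18>0$. Let $X_\pm=\max(\pm X,0)$. Equation \eqref{test} with $f=X_\pm^2$ now gives
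\begin{equation}
\dddot S>\frac{15}{4}\int X_+^2\,\dd\nu+5\int X_-^2\,\dd\nu. \label{three}
\end{equation}

Suppose that $m\le1$. We claim that $\nu$ is a nonnegative measure. For $0\le m\le1$ this is clear, since $l,n\ge0$. For $m<0$ the function $-h/u=l\omega+nu^{p-1}$ is smallest at $r=0$. There Eq.~\eqref{flux} gives $-h=2gX$, because $D=O(r^2)$. This value is positive, since $3X(0)>x_p=A+y/b-n>0$. The claim follows.

Hence $\dddot S>\frac{15}4\nu_2\ge\frac{15}4\nu_1^2/\nu_0=\frac54\ddot S^2/\dot S$. By Eq.~\eqref{cum} this is $AC>B^2+\frac14(B-A^2)^2$. So Eq.~\eqref{key} also holds for $d=3$ and $m\le1$.

\subsection{Every stationary point is a maximum}

We first show that $B^2/A\ge R$ for every $m$.

If $m\le0$, then $n\le0$ and $R\le ym^2(3-2m)$. Also $|B|\ge y|m|(2-m)$, and Eq.~\eqref{AB} gives $|B|\ge2|m|A$. Therefore $B^2/A\ge ym^2(4-2m)\ge R$.

If $m>0$, put $\tau=bn/y>0$. Then $n(1-\tau)=\tau\Gamma$, so Eq.~\eqref{constraints} gives $n(3-2\tau)>3n(1-\tau)>3\tau m$. Consequently
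\begin{equation}
B=ym(2-m-\tau),\qquad R<ym^2(3-2m-3\tau). \label{Rbound}
\end{equation}
Using $A\le y$ and $s^2\ge2s-1$, we get $B^2/A\ge ym^2(3-2m-2\tau)>R$.

Together with Eq.~\eqref{key}, this proves Eq.~\eqref{goal} for $d=2$, and for $d=3$ with $m\le1$.

It remains to treat $d=3$ with $m>1$. Now $l<0$, so $X>0$ everywhere, but $\nu$ need not be nonnegative. Put $\Upsilon=y(m-1)>0$. Direct substitution and Eq.~\eqref{Rbound} give
\begin{equation}
B=A\Gamma+\Upsilon(\Gamma-m)>0,\qquad R<mB-m^2\Upsilon. \label{BR}
\end{equation}
The positive weights $Xu|u'|r^3$ and $Xu^p|u'|r^3$ have the decreasing ratio $u^{p-1}$, and $X$ is decreasing. Hence
\[
\frac{\langle X^2\rangle_1}{\langle X\rangle_1}\le\frac{\langle X^2\rangle_p}{\langle X\rangle_p},\qquad\text{while}\qquad \frac{\langle X^2\rangle_p}{\langle X\rangle_p}\ge\langle X\rangle_p=\frac{x_p}{3}.
\]
Since $l<0$ and $\nu_1=(A^2+B)S>0$, Eq.~\eqref{nu} yields $\nu_2\ge x_p\nu_1/3$. Equation \eqref{three} then gives $\dddot S>\frac54x_p\ddot S$. Combining this with Eqs.~\eqref{xs}, \eqref{cum} and \eqref{BR}, we obtain
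\begin{equation}
C-R>\tfrac54(A+\Gamma)(A^2+B)-A^3-3AB-mB+m^2\Upsilon .
\end{equation}

Write $A=m\alpha$, $\Gamma=m(1+\delta)$ and $\Upsilon=m\eta/\delta$, where $\alpha,\delta,\eta>0$. Then $B=m^2[\alpha(1+\delta)+\eta]$, and Eq.~\eqref{AB} becomes $\eta\le\alpha(1-\delta)-\frac12$. The last inequality reads
\begin{equation}
\frac{4(C-R)}{m^3}>\alpha\big[(\alpha-1-\delta)^2+4\delta(1+\delta)\big]+\eta\Big[1+5\delta+\frac4\delta-7\alpha\Big].
\end{equation}
If the last bracket is nonnegative, we are done. Otherwise $\alpha>1$, and we may replace $\eta$ by its upper bound. The right side is then at least
\begin{equation}
\Pi=\alpha^3-9\alpha^2+\tfrac32\alpha-\tfrac12+\delta\big(5\alpha^2+10\alpha-\tfrac52\big)+\frac{4\alpha-2}{\delta}.
\end{equation}
We use $1/\delta\ge6-9\delta$ for $\delta\le\frac25$, and $1/\delta\ge4-4\delta$ for $\delta\ge\frac25$. This gives a lower bound for $\Pi$ that is continuous and piecewise affine in $\delta$. Its slope for $\delta>\frac25$ is $5\alpha^2-6\alpha+\frac{11}2>0$. Its values at $\delta=0$ and $\delta=\frac25$ are, respectively,
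\begin{equation}
(\alpha-1)(\alpha-4)^2+\frac{3\alpha+7}{2}>0,\qquad (\alpha-1)(\alpha-3)^2+\frac{\alpha+27}{10}>0 .
\end{equation}
Hence $\Pi>0$ and $C>R$. This completes the proof of the theorem.

\section{Vakhitov-Kolokolov criterion and Fisher information}

The VK criterion for linear stability is $M_\omega>0$ \cite{VK}. Differentiating Eq.~\eqref{FS} and using $S_\omega=M/2$, we obtain
\begin{equation}
\frac{M_\omega}{M}=\frac{2d-F_\omega}{F}. \label{VKF}
\end{equation}
Thus the criterion holds if and only if $F_\omega<2d$. The curve $F(\omega)$ determines the power curve up to a constant factor, and it detects every change in the sign of $M_\omega$.

By the theorem, all solitons with $\omega\ge\omega_c$ satisfy the criterion. Every VK-unstable frequency and every turning point of the power therefore lies strictly below the Fisher peak. On the falling branch the power grows faster than a definite rate, $M_\omega/M>2d/F$. This explains why the drop of FI and the rapid growth of the power were seen together in Ref.~\cite{LSS}.

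For three-dimensional cubic-quintic solitons, (iv) gives $F_\omega>6$ at small frequencies, so the instability there is visible in FI. At the peak, Eq.~\eqref{constraints} gives $y>a+2/(p-1)$, which for these solitons is $y>1$. The energy $S-\omega M/2=S(1-y)$ is then already negative.

The uncertainty relation, in contrast, cannot distinguish stable from unstable solitons. A real radial profile has a real Fourier transform, so $F_\gamma=4\int r^2\rho$. The inequality $F_\rho F_\gamma\ge4d^2$ is then Heisenberg's inequality, which holds for every such profile.

Finally, the profile printed in Ref.~\cite{LSS} contains $\cosh(\sqrt2\,\omega x)$, whereas the equation requires $\cosh(2\sqrt\omega\,x)$ as in Eq.~\eqref{exact}. With the correct profile, the power for focusing quintic nonlinearity is $\arctan\sqrt\omega$, which is increasing. The VK instability reported there for this case does not occur.

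\section{Conclusions}

For solitons with competing powers, the Fisher information rises strictly to one nondegenerate maximum and then falls strictly to zero. We have proved this for all exponents in one and two dimensions, and for $q\le5$ in three. The frequency $\omega_c$ of the maximum is thus an unambiguous marker of the passage from regular to flat-top solitons. Since $F$ is smooth there, this passage is a crossover. Near $\omega_*$, $F$ vanishes as an inverse logarithm for cubic-quintic pulses, and linearly, by Eq.~\eqref{linear}, for beams and light bullets. The slope of the same curve decides the VK criterion through Eq.~\eqref{VKF}. Our proof does not cover $q>5$ in three dimensions or any $d\ge4$, and we leave these cases open.

\end{document}
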